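# The exact rate of a Bernoulli factory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many flips per output are needed, in the long run, to turn coins of unknown biases $p$ into exact independent samples from a distribution $f(p)$. The answer is the value of a linear program in Kullback–Leibler divergences. For every $f$ that has a Bernoulli factory, a single algorithm attains this value at almost every $p$. For analytic $f$ on an open domain it is attained in expectation at every $p$. Without auxiliary randomness, one entropy constraint is added. This answers the rate question of Nacu and Peres (2005). We also obtain the optimal amortized cost of the linear factory and new bounds for sampling subsets and matchings.

## 1. Introduction

Let $K\subseteq[0,1]^n$, and let $f$ map $K$ to the probability distributions on a finite set $V$. A *Bernoulli factory* adaptively flips $n$ coins with unknown biases $p\in K$, stops almost surely, and outputs an exact sample from $f(p)$. If one exists, we call $f$ *simulable*.

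A *stream factory* outputs an infinite sequence that is exactly i.i.d. with law $f(p)$, for every $p\in K$. Let $T_m$ be the number of flips it makes before its $m$-th output. As in [PS], algorithms are decision trees and may use auxiliary randomness unless we say otherwise. Only flips of the unknown coins are counted.

### Previous results

Keane and O'Brien [KO] characterized the simulable functions of one coin. Paes Leme and Schneider [PS] did so for several coins on compact domains. Much less is known about cost.

- Nacu and Peres [NP] and Holtz, Nazarov and Peres [HNP] related the tail of the running time to the smoothness of $f$.
- Huber [Hu] found the worst-case cost of linear functions up to a constant factor. Mendo [Me] treated certain power series and proved a Cramér–Rao lower bound.
- Paes Leme and Niazadeh [PN] recently gave the first polynomial bounds for the combinatorial sampling problems of [NPS].
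- Elias [El] and Peres [Pe] extracted fair bits at the entropy rate. Nacu and Peres [NP, §8] asked whether $p$-coins can be turned into $f(p)$-coins at rates approaching the entropy ratio $H(p)/H(f(p))$, uniformly on an interval.

For finitely many parameter values, large-sample comparison of experiments is governed by Rényi divergences [MPST, FFHT]. Li and Liu [LL] compare such experiments under sequential sampling through pairwise Kullback–Leibler divergences. Our subject is a continuum of parameters, which no finite sample can separate.

### Results

Let $D$ denote relative entropy and $H$ entropy, with natural logarithms. Put

$$d_i(p,q)=D(\mathrm{Ber}(p_i)\|\mathrm{Ber}(q_i)),\qquad d=\sum_i d_i,\qquad K_p=\{q\in K:d(p,q)<\infty\}.$$

Define

$$W(p)=\Big\{w\in[0,\infty)^n:\ \sum_i w_i\,d_i(p,q)\ge D(f(p)\|f(q))\ \text{ for all }q\in K_p\Big\},$$

$$\Phi(p)=\min_{w\in W(p)}\sum_i w_i\qquad(\min\emptyset=\infty).$$

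Define $W_0(p)$ and $\Phi_0(p)$ by adding the constraint $\sum_i w_iH(p_i)\ge H(f(p))$. Let $A$ be the affine hull of $K$. "Almost every" refers to Lebesgue measure on $A$.

**Theorem 1.** *Let $f$ be simulable.*

*(a) Every stream factory satisfies $\liminf T_m/m\ge\Phi(p)$ almost surely, for every $p\in K$.*

*(b) There is a stream factory with $T_m/m\to\Phi(p)$ in probability for almost every $p\in K$. If $K=A\cap[0,1]^n$ and $f$ is $C^1$ on $K$, this can be achieved for every $p\in K$, boundary included.*

*(c) If $K\subseteq(0,1)^n$ is open in $A$ and $f$ is real-analytic, there is a stream factory with $\mathbb E_pT_m/m\to\Phi(p)$ for every $p\in K$.*

*(d) If $K$ contains no vertex of the cube, then (a) and (b) hold for algorithms without auxiliary randomness, with $\Phi_0$ in place of $\Phi$.*

The first statement of (b) assumes no smoothness. In all parts the output is exact at every point of $K$.

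For the question of Nacu and Peres, consider algorithms without auxiliary randomness. Let $O_t$ be the number of outputs produced from the first $t$ flips. The *rate* is $\lim \mathbb E_pO_t/t$.

**Theorem 2.** *Let $K\subset(0,1)$ be a nondegenerate closed interval and let $f:K\to(0,1)$ be continuous. Put*

$$R(p)=\min\left\{\frac{H(p)}{H(f(p))},\ \inf_{q\in K\setminus\{p\}}\frac{d(p,q)}{d(f(p),f(q))}\right\}.$$

*Every algorithm has $\limsup\mathbb E_pO_t/t\le R(p)$ for all $p$. One algorithm has rate $R(p)$ for almost every $p$. If $f$ is $C^1$, one algorithm has $\mathbb E_pO_t/t\ge R(p)-o(1)$ uniformly on $K$.*

So for $C^1$ functions the entropy ratio is attainable exactly when it is the smaller term. For $f(p)=\frac14+\frac p2$ it always is, because the first term is at most $1$ and the second is at least $1$. For $f(p)=p^2$ at $p=\frac12$ it is not: the entropy ratio is $1.23\ldots$, while letting $q\to p$ gives $R\le\frac34$.

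**Corollary 3.** *On the following open domains, the optimal expected number of flips per sample, $\lim\mathbb E_pT_m/m$, is as shown. Here $\delta_*=\min_i\min(p_i,1-p_i)$ and $\sigma^2=\sum_ip_i(1-p_i)$.*

| Target | Earlier algorithm | Optimal amortized cost |
|---|---|---|
| $tp$ on $(0,b)$, with $t>1$, $b=\frac{1-\varepsilon}t$ | $9.5\,t/\varepsilon$ [Hu] | $\frac{d(tp,1-\varepsilon)}{d(p,b)}$, with supremum $1+\frac{t-1}\varepsilon$ |
| $\sqrt p$ on $(0,1)$ | $1/\sqrt p$ [Me] | $1/(2\sqrt p)$ |
| Sampford's law on $k$-subsets, $n\ge3$ | $\ge 2n(n-k)/\sigma$ by rejection | between $n$ and $n(1+2/\sigma^2)$ |
| A vertex of $A\cap[0,1]^n$ with mean $p$ | $O(n^{7/2}\delta_*^{-3}\log\frac n{\delta_*})$ [PN] | at most $16n^2/\delta_*$ |
| A perfect matching of $K_{r,r}$ with mean $p$ | $O(r^8\delta_*^{-2}\log\frac r{\delta_*})$ [PN] | at most $8r^3/\delta_*$ |

Our results are amortized, and we do not bound computation. The algorithms of [PN] produce a single sample in polynomial time, so they retain that advantage. We also do not determine the cost on the null set excluded in (b).

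### Method

We produce $m$ outputs at once. Under a fixed $p$, we couple inputs and outputs so that the input score is the output score plus independent Gaussian noise, as in Le Cam's theory [LC]. After truncation, this gives a procedure that almost always succeeds at $p$ and never overproduces any output under *any* $q\in K$ (§4).

The missing probability is then supplied exactly by repeated subtraction, in the spirit of [KO, PS] (§5, §7). A pilot sample selects among exact procedures, so it affects only the cost (§6).

## 2. Preliminaries

Discard any coin that is constantly $0$ or constantly $1$ on $K$. In each analysis $p$ is fixed. Positive constants $c,C$ and the constants in $O(\cdot)$ may depend on $f,K,p$. They never depend on $q$, $m$ or the slack $\eta$ below, and the final algorithms do not use them.

Write $S=\{i:0<p_i<1\}$, $a=f(p)$ and $V_0=\{v:a_v>0\}$. Abbreviate $d_i=d_i(p,q)$, $d=d(p,q)$ and $d_f=D(f(p)\|f(q))$. Pinsker's inequality gives $|q-p|^2\le d$. Two points lie in the same *open face* if they have the same zero coordinates and the same unit coordinates.

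Let $\varphi(t)=t-1-\log t$. For any distributions $a,b$,

$$D(a\|b)=\sum_{a_v>0}a_v\varphi(b_v/a_v)+\sum_{a_v=0}b_v.\tag{1}$$

We have $\varphi(t)\ge\frac12\log^2t$ for $t\ge1$, and $\varphi(t)\ge\frac12(1-t)^2$ for $t\le1$. Hence $|\log t|\le\sqrt{2\varphi(t)}+\varphi(t)$, and

$$|\log(b_v/a_v)|\le\sqrt{2D(a\|b)/a_v}+D(a\|b)/a_v\qquad(a_v>0).\tag{2}$$

**Input likelihood ratios.** Let $q\in K_p$. Let $x$ be a record of $N_i$ flips of coin $i$, with $X_i$ heads, that is possible under $p$. Put $\alpha_i=\log\frac{q_i(1-p_i)}{p_i(1-q_i)}$ for $i\in S$. Then $L_q=\mathbb P_q(x)/\mathbb P_p(x)$ satisfies

$$\log L_q=-\sum_iN_id_i+\sum_{i\in S}(X_i-N_ip_i)\alpha_i,\qquad|\alpha|\le C(\sqrt d+d).\tag{3}$$

**Output likelihood ratios.** Let $\mu_q=f(q)^{\otimes m}$. For $y\in V_0^m$, put $\zeta_v(y)=(\#\{l:y_l=v\}-ma_v)/\sqrt m$. Suppose $\Phi(p)<\infty$, so that $d_f\le Cd$. With $\beta_v=\log(f_v(q)/a_v)$, the ratio $\Lambda_q=\mu_q(y)/\mu_p(y)$ satisfies

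$$\log\Lambda_q=-md_f+\sqrt m\langle\zeta,\beta\rangle,\qquad|\beta|\le C(\sqrt d+d).\tag{4}$$

Since $|\zeta|\le2\sqrt m$, it follows that

$$\mu_q(y)\ge\mu_p(y)\exp\big(-C(md+|\zeta|\sqrt{md})\big).\tag{5}$$

**Change of measure.** Suppose $q$ lies in the open face of $p$, and an event $E$ depends on at most $N$ flips per coin and on auxiliary randomness. By Cauchy–Schwarz,

$$\mathbb P_q(E)^2\le\mathbb P_p(E)\,e^{CN|q-p|^2}.\tag{6}$$

**Trials.** A *trial* flips each coin a fixed number of times. On seeing $x$, it outputs $y\in V^m$ with probability $\kappa(x,y)$, and otherwise it fails. Its output measure is $g_q(y)=\mathbb E_q\kappa(x,y)$. It is *$\eta$-safe* if

$$g_q(y)\le(1-\eta)\mu_q(y)\quad\text{for all }q\in K\text{ and all }y.$$

If $\kappa$ depends only on head counts, the trial can be *rounded*, following the idea of [El]. Among the $B$ records with given counts, assign $\lfloor B\kappa(x,y)\rfloor$ to the output $y$, and let the unassigned records fail. The rounded trial needs no auxiliary randomness, and $g$ can only decrease. Each pair (count vector, $y$) with $\kappa>0$ loses at most the probability of one record.

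## 3. The lower bound

We use the change-of-measure argument of sequential analysis (compare [Ch, GK]). Let $T_{m,i}$ count the flips of coin $i$ before the $m$-th output.

Fix $q\in K_p$. Let $L>0$ and $\Lambda$ be the likelihood ratios, of $q$ against $p$, for these flips and for the first $m$ outputs $Y$. Exactness gives $\mathbb E_p[L;Y=y]\le\mu_q(y)$. Hence $\Lambda>0$ almost surely and $\mathbb E_p[L/\Lambda]\le1$.

By Markov's inequality and Borel–Cantelli, $\log L\le\log\Lambda+2\log m$ for all large $m$. The strong law, applied to each coin and to the outputs, gives

$$\log L=-\sum_iT_{m,i}d_i+o(T_m+m),\qquad\log\Lambda=-md_f+o(m).$$

So almost surely every finite limit point of $(T_{m,i}/m)_i$ satisfies the constraint indexed by $q$. By the Lindelöf property, countably many constraints define $W(p)$. Thus all finite limit points lie in $W(p)$, which proves Theorem 1(a).

Without auxiliary randomness the flips determine $Y$, so the probability of the observed flips is at most $\mu_p(Y)$. Taking logarithms and using the strong law gives the entropy constraint. This proves the lower bound in (d). ∎

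## 4. A safe trial at the optimal cost

A *modulus* is a concave nondecreasing function $\omega\ge0$ with $\omega(0+)=0$ and $\omega(1)=1$. Call $p$ *$\omega$-regular* if one of the following holds.

**(A)** The point $p$ lies in $(0,1)^n$. For each unit vector $h\in A-p$, either $h$ or $-h$ is a limit of $(q-p)/|q-p|$ along some sequence $q\to p$ in $K$. For some linear map $J$,
$$f(q)=f(p)+J(q-p)+O\big(|q-p|\,\omega(|q-p|)\big)\quad\text{on }K.$$

**(B)** Near $p$, the set $K$ coincides with $A\cap[0,1]^n$, and $f$ has a derivative with modulus of continuity $O(\omega)$. We write $J$ for the derivative at $p$.

Let $\mathcal L=\{h\in A-p:h_i=0\text{ for }i\notin S\}$. On $\mathcal L$ define the Fisher information forms

$$Q_w(h)=\sum_{i\in S}\frac{w_ih_i^2}{p_i(1-p_i)},\qquad Q'(h)=\sum_{v\in V_0}\frac{(Jh)_v^2}{a_v}.$$

**Lemma 4.** *Let $p$ be $\omega$-regular, and let $w$ range over a bounded subset of $W(p)$. Then $Q'\le Q_w$ and $\sum_{v\in V_0}(Jh)_v=0$ on $\mathcal L$. Moreover, if $q\in K$ and $r=\sqrt d$ is small, there is $h\in\mathcal L$ with $|h|\le r$ such that*

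$$\alpha_i=\frac{h_i}{p_i(1-p_i)}+O(r\omega(r)),\qquad\beta_v=\frac{(Jh)_v}{a_v}+O(r\omega(r)),\tag{7}$$

$$\sum_iw_id_i-d_f\ge\tfrac12(Q_w-Q')(h)-Cr^2\omega(r).\tag{8}$$

*Proof.* Let $h$ be the orthogonal projection of $q-p$ on $\mathcal L$. For $i\notin S$ we have $|q_i-p_i|\le d_i\le r^2$. These coordinates determine $q-p$ modulo $\mathcal L$, so $|q-p-h|\le Cr^2$. Taylor expansion now gives (7).

Put $b(q)=\sum_{v\notin V_0}f_v(q)$. By (1),

$$\sum_{i\in S}w_id_i=\tfrac12Q_w(h)+O(r^3),\qquad d_f=\tfrac12Q'(h)+b(q)+O(r^2\omega(r)).\tag{9}$$

If $q\in K\cap(p+\mathcal L)$, every finite record possible under $q$ is possible under $p$. Since $f$ is simulable, $b(q)=0$. In both cases (A) and (B), such points approach $p$ along every direction of $\mathcal L$, up to sign. Dividing the constraint defining $W(p)$ by $|q-p|^2$ and passing to the limit gives $Q'\le Q_w$. The identity $\sum_{v\in V_0}f_v(q)=1$ similarly gives $\sum_{v\in V_0}(Jh)_v=0$.

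By (9), inequality (8) follows from

$$b(q)\le\sum_{i\notin S}w_id_i+Cr^2\omega(r).$$

In case (A), $b\equiv0$. In case (B), $p+h\in K$, $b(p+h)=0$ and $\nabla b(p)\cdot h=0$. Expanding along the segment from $p+h$ to $q$ gives

$$b(q)=\nabla b(p)\cdot(q-p)+O(r^2\omega(r)).$$

Finally, apply $b\le d_f\le\sum_iw_id_i$ at $p+t(q-p)$, divide by $t$, and let $t\downarrow0$. This yields

$$\nabla b(p)\cdot(q-p)\le\sum_{i\notin S}w_i|q_i-p_i|\le\sum_{i\notin S}w_id_i.\qquad∎$$

We need the following case of Yurinskii's coupling [Po, Chapter 10, Theorem 10]. In fixed dimension, let $U$ be a sum of $O(m)$ independent centered vectors of norm $O(m^{-1/2})$. Then $U$ can be coupled with a centered Gaussian of the same covariance so that they differ by $O(m^{-1/9})$, except with probability $O(m^{-1/9})$.

**Lemma 5.** *Let $p$ be $\omega$-regular, $w\in W(p)$ and $\delta>0$. Suppose $\eta$ is sufficiently small, $m\ge\eta^{-36}$ and $\omega(m^{-1/4})\le\eta^6$. Then some $\eta$-safe trial with $N_i=\lceil(w_i+\delta)m\rceil$ fails at $p$ with probability at most $3\eta$. If $w\in W_0(p)$ and $S\neq\emptyset$, the trial needs no auxiliary randomness.*

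*Proof.* Constants here may depend on $w$ and $\delta$.

*The coupling.* Let $X$ be the vector of head counts under $p$, and let $Y\sim\mu_p$. Put $\xi_i=(X_i-N_ip_i)/\sqrt m$ and $\zeta=\zeta(Y)$. Define the scores $U,U'\in\mathcal L$ by

$$\langle U,h\rangle=\sum_{i\in S}\frac{\xi_ih_i}{p_i(1-p_i)},\qquad\langle U',h\rangle=\sum_{v\in V_0}\frac{\zeta_v(Jh)_v}{a_v}.$$

Their covariance forms are $Q=Q_{N/m}$ and $Q'$. Since $N/m\in W(p)$, Lemma 4 gives $Q\ge Q'$.

Couple $Y$ with a Gaussian $G'$ close to $U'$. Let $Z$ be a centered Gaussian with covariance $Q-Q'$, independent of $(Y,G')$. Then $G=G'+Z$ has covariance $Q$. Draw $X$ from its conditional law given $G$ in the Gaussian coupling for $U$. The event

$$E=\{|\xi|\le\eta^{-1},\ |\zeta|\le\eta^{-1},\ |U-U'-Z|\le C\eta^4\}$$

has probability $1-O(\eta^2)$, by the coupling and Chebyshev's inequality.

*The trial.* Define

$$\kappa(x,y)=(1-2\eta)\,\mathbb P(E,\ Y=y\mid X=x),$$

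with $\kappa=0$ for counts that are impossible under $p$. This trial fails at $p$ with probability $2\eta+O(\eta^2)$.

On $E$, every coin in $S$ shows both faces. Hence $g_q=0$ for $q\notin K_p$. For $q\in K_p$ and $y\in V_0^m$,

$$\frac{g_q(y)}{\mu_q(y)}=(1-2\eta)\,\mathbb E\Big[\frac{L_q}{\Lambda_q}\mathbf 1_E\ \Big|\ Y=y\Big].\tag{10}$$

*Distant $q$.* Suppose $\sqrt{md}\ge\eta^{-2}$. On $E$, equations (3) and (4) and the condition $w\in W(p)$ give

$$\log\frac{L_q}{\Lambda_q}\le-\delta md+C\eta^{-1}\sqrt m(\sqrt d+d)\le(-\delta+C\eta)md\le0.$$

*Nearby $q$.* Otherwise $r=\sqrt d<\eta^{-2}m^{-1/2}\le m^{-1/4}$. The three error terms

$$\eta^{-1}\sqrt m\,r\omega(r),\qquad mr^2\omega(r),\qquad\eta^4\sqrt m\,r$$

are each at most $\eta^2$. So on $E$, equations (3), (4), (7) and (8) give

$$\frac{L_q}{\Lambda_q}\le\exp\Big(\sqrt m\langle Z,h\rangle-\frac m2(Q-Q')(h)+C\eta^2\Big).$$

Since $Z$ is independent of $Y$, the right side has conditional mean $e^{C\eta^2}$.

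In both cases (10) is at most $1-\eta$, so the trial is $\eta$-safe.

*Rounding.* The trial uses at most $\exp(mH(a)+C\sqrt m/\eta)$ outputs. Each record that it uses has probability at most $\exp(-\sum_iN_iH(p_i)+C\sqrt m/\eta)$ under $p$. There are $O(m^n)$ count vectors. If $w\in W_0(p)$ and $S\ne\emptyset$, rounding therefore loses at most $e^{-cm}$. ∎

## 5. Completing a safe trial to an exact factory

Suppose several trials are run in turn until one succeeds. Let $G_q(y)$ be the probability that they output $y$. Their *residual* is $\rho=\mu-G$. The probability that all of them fail is $u(q)=\sum_y\rho_q(y)$.

**Lemma 6.** *Let $f$ be simulable and $0<\eta\le1$. Take an $\eta$-safe trial with at most $M_0$ flips per coin, where $M_0\ge m$. It can be followed by trials $1,2,\dots$ so that:*

1. *The result is an exact factory for $\mu$ on $K$.*
2. *Trials up to the $k$-th use at most $M_k$ flips per coin, where $\log(M_k/M_0)\le Ck(k+\log\frac1\eta)$.*
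3. *If $\Phi(p)<\infty$, they all fail at $p$ with probability at most $Ce^{-ck}$.*

*If $K$ contains no vertex of the cube, the added trials need no auxiliary randomness.*

*Proof.* **Step 1: a lower envelope.** For $M>0$ put

$$\underline\mu_M(y)=\inf_{q\in K_p}\mu_q(y)e^{Md(p,q)},\qquad\Delta(M)=1-\sum_y\underline\mu_M(y).$$

Take any factory for $\mu$, with $T$ flips. By (2), for every $t$,

$$\mu_q(y)\ge e^{-Ct(\sqrt d+d)}\,\mathbb P_p(\text{output }y,\ T\le t).$$

Letting $M\to\infty$ and then $t\to\infty$ shows that $\Delta(M)\to0$.

If $\Phi(p)<\infty$, then (5) gives $\underline\mu_M(y)\ge\mu_p(y)\exp(-C|\zeta|^2m/M)$ for $M\ge Cm$. Since $\mathbb E_p|\zeta|^2\le1$, we obtain

$$\Delta(M)\le Cm/M\quad\text{for all }M.\tag{11}$$

**Step 2: the $k$-th trial.** Let $\rho,u$ refer to the preceding trials. Put

$$\sigma=\eta2^{-k},\quad R=\lceil32/\sigma\rceil,\quad M=M_{k-1},\quad N=R^3M,\quad M_k=M+N.$$

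This gives assertion 2. Flip each coin $N$ times, and let $z$ be the vector of frequencies. Output $y$ with probability

$$\kappa(z,y)=2^{-n-1}\inf_{q\in K:\ d(z,q)<\infty}\frac{\rho_q(y)}{u(q)}\,e^{Nd(z,q)/4}.\tag{12}$$

If these numbers sum to more than $1$, scale them down to have sum $1$.

Chernoff's bound gives $\mathbb P_q(Nd_i(z,q)>s)\le2e^{-s}$, so $\mathbb E_qe^{Nd(z,q)/4}\le2^n$. Hence $u(q)\mathbb E_q\kappa(z,y)\le\rho_q(y)/2$. By induction, the residual both before and after trial $k$ is at least $\sigma\mu$.

**Step 3: progress.** We claim that there are constants $C_1,\gamma>0$ such that, if

$$u(p)\ge2\Delta(RM)+C_1/R,\tag{13}$$

then trial $k$ succeeds at $p$ with probability at least $\gamma$. Note that (13) forces $R\ge C_1$.

Let $B=\{q\in K:d\le1/(R^2M)\}$. For records $x$ of $M$ flips per coin,

$$\sum_x\sup_{q\in B}\mathbb P_q(x)\le(1+4/R)^n.\tag{14}$$

To see this, write $q_i=\sin^2\theta$ and $p_i=\sin^2\theta_0$. Then $d_i\ge-2\log\cos(\theta-\theta_0)\ge(\theta-\theta_0)^2$. For one coin the Fisher information in $\theta$ is $4M$, so $\sum_x|\partial_\theta\mathbb P(x)|\le2\sqrt M$. Integrate over $|\theta-\theta_0|\le1/(R\sqrt M)$ and multiply over the coins.

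Since $p\in B$, inequality (14) implies

$$\sum_y\sup_{q\in B}G_q(y)\le1-u(p)+C/R,\qquad\sup_Bu\le u(p)+C/R.$$

Put $\nu(y)=\big(e^{-1/R}\underline\mu_{RM}(y)-\sup_{q\in B}G_q(y)\big)_+$. For $C_1$ large, (13) gives $\sum_y\nu(y)\ge u(p)/2$ and $u\le2u(p)$ on $B$. We next check that

$$\frac{\rho_q(y)}{u(q)}e^{Nd/8}\ge\frac{\nu(y)}{2u(p)}\qquad(q\in K_p).\tag{15}$$

On $B$ this holds because $\rho_q\ge\nu$. Outside $B$, the left side is at least

$$\sigma\nu(y)e^{(N/8-RM)d}\ge\sigma\nu(y)e^{R/8-1}\ge\nu(y)/\sigma\ge\nu(y)/u(p).$$

With probability at least $\frac12$ we have $|z-p|\le\sqrt{n/N}$. For $C_1$ large, $z$ then lies in the open face of $p$, so the infimum in (12) is over $K_p$. By (3),

$$d(z,q)=d(z,p)+d-\sum_{i\in S}(z_i-p_i)\alpha_i\ge d/2-C/N.$$

Combining this with (12) and (15) gives $\sum_y\kappa(z,y)\ge c$. This proves the claim.

If $p$ is not a vertex, rounding loses at most $(N+1)^n|V|^me^{-cN}$. Since $N\ge C_1^3m$, this is at most $\gamma/2$ for $C_1$ large. So the claim also holds for rounded trials.

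**Step 4: conclusion.** The failure probabilities $u_k$ at $p$ satisfy

$$u_k\le\max\{(1-\gamma)u_{k-1},\ 2\Delta(RM)+C_1/R\}.$$

By Step 1, $u_k\to0$ at every $p\in K$. The residuals are nonnegative, so the output law is exactly $\mu_p$. If $\Phi(p)<\infty$, the second term is $O(2^{-k})$ by (11), which gives assertion 3. ∎

**Remark.** Take $m=1$ and start from the trial that always fails. The proof shows that $f$ is simulable if and only if $\Delta(M)\to0$ at every $p\in K$. This says that $f$ is continuous and that $f_v(q)\ge ce^{-Cd(p,q)}$ whenever $f_v(p)>0$. The latter is the polynomial boundedness of [PS]. Their characterization therefore holds on arbitrary domains, compact or not.

## 6. One algorithm for all parameters

**Proposition 7.** *Let $f$ be simulable and let $\omega$ be a modulus. Some stream factory has $T_m/m\to\Phi(p)$ in probability at every $\omega$-regular $p$. If $K$ contains no vertex, the same holds with $\Phi_0$ and without auxiliary randomness.*

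*Proof.* Epoch $j=0,1,\dots$ produces $2^j$ outputs. Let $\ell$ be the largest power of $4$ with

$$\ell^{200}\le\min\{2^j,\ 1/\omega(2^{-j/8})\}.$$

Then $\ell\to\infty$. Put $m=2^j/\ell$ and $\eta=\ell^{-5}$. The epoch has three steps.

1. Flip each coin $m\sqrt\ell$ times, and let $z$ be the frequencies. This is the pilot.
2. Call a trial *admissible* if it is $\eta$-safe, uses at most $2^j$ flips per coin, and fails with probability at most $\ell^{-2}$ at every $q\in K$ in the open face of $z$ with $|q-z|\le m^{-1/2}$. Choose an admissible trial with the fewest flips. If there is none, choose the trial that always fails.
3. Complete this trial by Lemma 6 with $M_0=2^j$. Run the resulting factory $\ell$ times on fresh flips.

Given the past, each block has law exactly $\mu_p$. So this is a stream factory.

Fix an $\omega$-regular $p$. By §3 we may assume $\Phi(p)<\infty$, and only the upper bound needs proof. Call the epoch *bad* if $|z-p|>m^{-1/2}$ or if the first trial of some block fails.

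*Good epochs.* Suppose $|z-p|\le m^{-1/2}$ and $j$ is large. Then $z$ lies in the open face of $p$. Apply Lemma 5 with an optimal $w$ and any fixed $\delta>0$. By (6), its trial fails with probability $O(\sqrt\eta)\le\ell^{-2}$ at the points in step 2, so it is admissible.

The chosen trial therefore costs at most $(\Phi(p)+o(1))m$ and fails at $p$ with probability at most $\ell^{-2}$. With Chebyshev's inequality for the pilot, this gives $\mathbb P(\text{bad})\le C\ell^{-1/2}$. In a good epoch, the first $t$ outputs cost at most $\Phi(p)t+o(2^j)$ flips.

*Bad epochs.* Let $k_j$ be the largest number of added trials used by a block of epoch $j$. Lemma 6 gives $\mathbb P(k_j>k)\le C\ell e^{-ck}$. It also bounds the cost of the epoch by $2^{j+\Gamma_j}$, where $\Gamma_j=C(k_j+\log2\ell)^2\ge1$. By Cauchy–Schwarz,

$$b_j:=\mathbb E[\Gamma_j^2;\text{bad}]\le C\ell^{-1/4}\log^4(2\ell)\to0.$$

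Let $Z_J$ be the total cost of the bad epochs up to epoch $J$. For $\Gamma\ge1$ and $s\ge0$ we have $\min(1,2^{\Gamma-s})\le C\Gamma^2/(1+s)^2$. Hence

$$\mathbb E\min(1,2^{-J}Z_J)\le C\sum_{j\le J}\frac{b_j}{(1+J-j)^2}\to0.$$

So the bad epochs cost $o(2^J)$ in probability, which proves the first statement. For the second, allow only trials without auxiliary randomness and take $w\in W_0(p)$. ∎

**Proof of Theorem 1(b) and (d).** In the $C^1$ case, every point satisfies (B) for one modulus. In general, we need one modulus for which almost every $p$ with $\Phi(p)<\infty$ satisfies (A). We follow the proof of Stepanov's theorem.

Almost every $p\in K$ lies in $(0,1)^n$. If also $\Phi(p)<\infty$, then $d_f\le Cd$ and Pinsker's inequality place $p$ in one of the sets

$$K^{(j)}=\{p\in K:|f(q)-f(p)|\le j|q-p|\text{ for all }q\in K\}.$$

Extend the restriction of $f$ to $K^{(j)}$ to a Lipschitz map $F_j$ on $A$. By the theorems of Rademacher and Lebesgue, almost every point $p$ of the closure of $K^{(j)}$ has two properties: $F_j$ is differentiable at $p$, and $\operatorname{dist}(q,K^{(j)})=o(|q-p|)$ for $q\in A$.

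For $q\in K$ we have $|f(q)-F_j(q)|\le C_j\operatorname{dist}(q,K^{(j)})$. So these two properties give (A) with some modulus. By Egorov's theorem, countably many moduli $\omega_1,\omega_2,\dots$ suffice outside a null set. Take $\omega=\sum_i2^{-i}\omega_i$ and apply Proposition 7. ∎

**Proof of Theorem 2.** The function $f$ is simulable by [KO], and $R=1/\Phi_0$.

A record of $t$ flips has probability at least $\min(p,1-p)^t$. It forces an output string of probability at most $\max(f(p),1-f(p))^{O_t}$. Hence $O_t\le Ct$. The first two statements follow from Theorem 1(d), the reverse Fatou lemma and bounded convergence.

If $f$ is $C^1$, every $p\in K$ satisfies (A) with the same modulus and constant. Moreover $p$ and $f(p)$ stay away from $0$ and $1$, and $f'$ and $\Phi_0$ are bounded. The constants in §§4–6 depend on $p$ only through these bounds. So the upper bound in Proposition 7 is uniform in $p$, which gives the last statement. ∎

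## 7. Expected cost

The completion in Lemma 6 may have infinite mean. For analytic $f$ we replace it by one that squares the failure probability at each step.

Assume the hypotheses of Theorem 1(c). All the laws $f(q)$ have the same support, which we take to be $V$. Fix $p$ with $\Phi(p)<\infty$. It is regular for $\omega(t)=t$. Write $B(z,r)$ for a Euclidean ball.

Consider trials that use in total at most $M\ge m$ flips per coin and have residual $\rho=\mu-G\ge0$. Put $\psi=\rho/\mu$. Call the residual *$\eta$-flat on $B$* if:

- $\psi\ge\eta$ on all of $K$;
- $u\le4\eta$ on $B\cap K$;
- for each $y$, the function $q\mapsto\psi_q(y)$ varies by a factor of at most $3$ on $B\cap K$.

Near $p$, the functions $\mu$ and $\rho$ extend holomorphically to the complexification of $A$. Each $G_q(y)$ or $\mu_q(y)$ is a nonnegative combination of products of $O(M)$ factors of the form $q_i$, $1-q_i$ or $f_v(q)$. The absolute value of each factor is its value at $\operatorname{Re}q$ times $1+O(|\operatorname{Im}q|^2)$. This and (4) give, for complex $q$ near $p$,

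$$|\rho_q(y)|\le C\mu_{\operatorname{Re}q}(y)\qquad\text{if }|\operatorname{Im}q|\le M^{-1/2},\tag{16}$$

$$\log\frac{\mu_q(y)}{\mu_p(y)}=O\big(m|q-p|^2+\sqrt m\,|\zeta|\,|q-p|\big).\tag{17}$$

Cauchy's estimate on discs of radius $cM^{-1/2}/(1+|\zeta|)$ then gives, for real $q$ near $p$ with $|q-p|\le2m^{-1/2}$,

$$|\nabla\psi_q(y)|\le C\sqrt M\,(1+|\zeta(y)|).\tag{18}$$

Below, $\eta=e^{-\lambda}$, and *negligible* means $O(e^{-c\lambda^2})$.

**Lemma 8.** *Fix $\delta>0$. If $\lambda$ is large and $m\ge\eta^{-720n}$, some trial with at most $(\Phi(p)+\delta)m$ flips has a residual that is $\eta$-flat on $B=B(p,2m^{-1/2})$.*

*Proof.* Apply Lemma 5 with an optimal $w$ and with $\eta^{20n}$ and $\delta/(2n)$ in place of $\eta$ and $\delta$. By (6), the trial has $u=O(\eta^{10n})$ on $B\cap K$.

Choose an $\eta^3m^{-1/2}$-net of $B\cap K$ with $O(\eta^{-3n})$ points. Call $y$ *good* if $|\zeta(y)|\le\lambda$ and $\psi(y)\le\eta$ on the net. By (18), good outputs have $\psi\le2\eta$ throughout $B\cap K$.

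At a net point $q$, Markov's inequality gives $\mu_q(\psi_q>\eta)=O(\eta^{10n-1})$. As in (6), the mass of this set under any $\mu_{q'}$ with $q'\in B\cap K$ is $O(\eta^{5n-1/2})$. By Hoeffding's inequality, $\{|\zeta|>\lambda\}$ has negligible mass. So the outputs that are not good have mass at most $\eta$ throughout $B\cap K$.

Modify the trial to suppress those outputs always, and good outputs with probability $\eta$. The new $\psi$ is at least $\eta$ everywhere. It equals $1$ for outputs that are not good, and is at most $3\eta$ on $B\cap K$ for good ones. ∎

**Lemma 9.** *Let $\lambda$ be large and $0<r\le M^{-1/2}/\lambda$. Suppose $\psi\ge\eta$ on $K$, and each $\psi(y)$ varies by a factor of at most $3$ on $B(p,r)\cap K$. Then for every $N\ge r^{-2}\lambda^7$, one further trial with $N$ flips per coin makes the residual $\eta^2$-flat on $B(p,2N^{-1/2})$.*

*Proof.* **Step 1: smoothness of the residual.** Let $\mathcal T=\{y:|\zeta(y)|\le\lambda\}$. On the complex ball of radius $r$, the sum $\rho_q(\mathcal T^c)$ is negligible, by (16) and Hoeffding's inequality.

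Let $y\in\mathcal T$. By (16) and (17), $|\rho_q(y)|\le Ce^\lambda\rho_p(y)$ on that ball. On its real part, the hypothesis gives $\rho_q(y)\le C\rho_p(y)$.

Let $q=q_1+iq_2$ with $|q-p|\le r/\lambda$ and $q_2\neq0$. Apply the two-constants theorem to $t\mapsto\rho_{q_1+tq_2/|q_2|}(y)$ on the upper half-disc of radius $r/2$. The arc has harmonic measure $O(1/\lambda)$ from $i|q_2|$. Hence

$$|\rho_q(y)|\le C\rho_p(y)\qquad(|q-p|\le r/\lambda).$$

Define

$$F_y(q)=\frac{\rho_q(y)-2\eta^2\mu_q(y)}{u(q)}\quad(y\in\mathcal T),\qquad F_*(q)=\frac{2\eta^2\mu_q(\mathcal T)+\rho_q(\mathcal T^c)}{u(q)}.$$

These functions sum to $1$. On the complex ball of radius $r/\lambda$, each numerator is bounded by $C$ times its positive value at $p$. The same is true of their sum $u$. By the Schwarz lemma, $|u(q)|\ge u(p)/2$ on a ball smaller by a constant factor.

Compose with the orthogonal projection onto $A$. Each of the functions $F$ then satisfies $|F|\le CF(p)$ on a polydisc in $\mathbb C^n$ about $p$ of radius $s=cr/\lambda$. Its Taylor coefficients of degree $k$ are at most $CF(p)s^{-k}$ in absolute value.

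**Step 2: the trial.** Take $b=\lceil\lambda^2\rceil$ batches, each with $N'=\lceil r^{-2}\lambda^4\rceil$ flips per coin. Then $bN'\le N$, and we ignore the remaining flips. Let $z^1,\dots,z^b$ be the batch frequencies.

In the Taylor polynomial of $F$ of degree $b$, replace each power $(q_i-p_i)^k$ by $\prod_{l\le k}(z_i^l-p_i)$. This gives an unbiased estimator $\hat F$ of that polynomial. The estimators sum to $1$.

Fix a small constant $\epsilon$, and let

$$E=\{\max_l|z^l-p|\le\epsilon^2s\},\qquad E'=\{\max_l|z^l-p|\le2\epsilon s\}.$$

On $E'$, the coefficient bound gives $0\le\hat F\le2F(p)$. On $E$, the trial outputs $y\in\mathcal T$ with probability $\hat F_y$. In all other cases it fails. Let $\psi'$ be the new value of $\psi$.

**Step 3: nearby $q$.** Let $|q-p|\le\epsilon s$. The complement of $E'$ has negligible probability. Each factor $z_i^l-p_i$ has $L^2$ norm at most $2\epsilon s$, so independence gives $\|\hat F\|_2\le2F(p)$. The Taylor remainder is $O(2^{-b})F(p)$. Therefore

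$$\mathbb E_q[\hat F_y;E]\le\mathbb E_q[\hat F_y;E']=F_y(q)+O(e^{-c\lambda^2})F_y(p).$$

Since $u(q)F_y(p)\le C\mu_q(y)$, we obtain $\psi'_q(y)\ge\eta^2$ for $y\in\mathcal T$.

If $|q-p|\le\epsilon^2s/2$, the complement of $E$ also has negligible probability. Then $\psi'_q(y)\le3\eta^2$ for $y\in\mathcal T$. This range contains $B(p,2N^{-1/2})$.

**Step 4: distant $q$.** Let $|q-p|>\epsilon s$. Then $\sqrt d>\epsilon s$ and $N'd\ge c\lambda^2$. Applying (3) to the first batch gives $\mathbb P_q(E)\le e^{-N'd/2}$, if $\epsilon$ is small.

The added mass at $y\in\mathcal T$ is thus at most $2\eta^{-1}\mu_p(y)e^{-N'd/2}$. By (5) and $N'\ge m\lambda^6$, this is a negligible multiple of $\mu_q(y)$. So again $\psi'_q(y)\ge\eta^2$.

Outputs outside $\mathcal T$ are unchanged and have negligible mass on $B(p,r)\cap K$. All three flatness conditions follow. ∎

**Proof of Theorem 1(c).** In epoch $j$, let $\ell$ be the largest power of $2$ not exceeding $\min\{2^j,(j+1)^3\}$. The epoch has $\ell$ blocks of size $m=2^j/\ell$. Put

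$$\lambda_0=2+\frac j{2000n},\qquad\lambda_k=2^k\lambda_0,\qquad\eta_k=e^{-\lambda_k},\qquad M_0=\lceil m\lambda_0\rceil.$$

Each block runs the following steps until it has an output.

*Step 0.* Once per epoch, take a pilot $z$ with $\lceil\lambda_0^2\rceil m$ flips per coin. Among the trials with at most $M_0$ flips per coin whose residual is $\eta_0$-flat on $B(z,m^{-1/2})$, use a cheapest one. If there is none, use the trial that always fails.

*Step $k\ge1$.* Put $\lambda=\lambda_{k-1}$ and $N=\lceil\lambda^9\rceil M_{k-1}$. Take a fresh pilot $z$ with $\lceil\lambda^2\rceil N$ flips per coin. If some trial with $N$ flips per coin makes the residual $\eta_k$-flat on $B(z,N^{-1/2})$, use it. Otherwise try once more, with a new pilot and $N=\lceil e^{\lambda^{3/2}}\rceil M_{k-1}$. If there is still no such trial, use the trial that always fails. Set $M_k=M_{k-1}+N$.

The pilots alone determine the sequence of trials. We regard them as drawn in advance and compute residuals conditionally on them. All residuals are nonnegative. So a block is exact provided it terminates almost surely, which the following estimate shows.

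Call a step *sound* if $\lambda_k$ is large enough for the relevant lemma at $p$, and its pilots satisfy $|z-p|\le\frac12N^{-1/2}$. For step 0, read $N=m$. By Hoeffding's inequality, step $k$ is unsound with probability at most $Ce^{-c\lambda_k^2}$. The constant $C$ absorbs the small values of $\lambda_k$.

After a sound step $k$, the residual is $\eta_k$-flat on $B(p,\frac12M_k^{-1/2})$. For $k=0$, this follows from Lemma 8. For $k\ge1$, inequality (18) shows that Lemma 9 always applies with $r=c\eta_{k-1}/\sqrt{mM_{k-1}}$. Since $m\le e^{C\lambda}$, the second value of $N$ suffices.

If the preceding step was also sound, Lemma 9 applies with $r=M_{k-1}^{-1/2}/\lambda$. Then the first value of $N$ suffices. So if all steps are sound, the conditional expected cost of steps $k\ge1$, pilots included, is at most

$$CM_0\sum_{k\ge1}e^{-\lambda_{k-1}}(2\lambda_{k-1})^{11k}\le CM_0e^{-\lambda_0/2}.$$

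Almost surely only finitely many steps are unsound. If the last is $\tau$, the steps up to $\tau+1$ cost at most $M_0\exp(C\lambda_\tau^{3/2})$. The later steps have expected cost at most $CM_{\tau+1}$, by the same sum. These cases contribute at most

$$CM_0\sum_{\tau\ge0}\exp(C\lambda_\tau^{3/2}-c\lambda_\tau^2)\le CM_0e^{-\lambda_0/2}.$$

Thus steps $k\ge1$ have finite expected cost in every block, and this cost is $o(m)$ as $j\to\infty$. By Lemma 8, the trial of step 0 has expected cost at most $(\Phi(p)+o(1))m$. Its pilot costs $o(2^j)$ per epoch, and $m=o(2^j)$.

Summing over blocks gives $\limsup\mathbb E_pT_t/t\le\Phi(p)$. Part (a) and Fatou's lemma give the reverse inequality. ∎

## 8. Proof of Corollary 3

By Theorem 1(a) and (c), it suffices to evaluate or bound $\Phi$.

### One coin

Here $\Phi(p)=\sup_{q\ne p}d_f/d$. This ratio is a weighted average of $\partial_qd_f/\partial_qd$ over the interval between $p$ and $q$.

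For $f(p)=tp$, the derivative ratio is $t(1-q)/(1-tq)$, which increases with $q$. So the supremum is approached as $q\to b$. It is at most $t(1-b)/\varepsilon=1+(t-1)/\varepsilon$, and it tends to this value as $p\to b$.

For $f(p)=\sqrt p$, the derivative ratio is $\frac{1+\sqrt q}{2(\sqrt p+\sqrt q)}$, which decreases with $q$. Letting $q\to0$ gives $1/(2\sqrt p)$.

### Polytopes and matchings

The following bound does not depend on the acceptance probability.

**Lemma 10.** *Let $f$ be sampled by rejection. Suppose each attempt makes at most $k$ flips, and at most $s$ of any one coin. Then $\Phi(p)\le4nks/\delta_*$.*

*Proof.* Let $\Xi$ be the log-likelihood ratio, of $q$ against $p$, of one attempt. Let $\mathbb E$ denote expectation under $p$ given acceptance. Data processing gives $d_f\le\log\mathbb Ee^\Xi-\mathbb E\Xi$.

Put $x=ksd/\delta_*$. By (2) and Cauchy–Schwarz, $|\Xi|\le B:=\sqrt{2x}+x$. Hoeffding's lemma then gives $d_f\le\min(B^2/2,2B)\le4x$. So $w_i=4ks/\delta_*$ is feasible. ∎

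The factories of [NPS] are rejection samplers. For a general slice $A\cap[0,1]^n$ they have $s\le2$ and $k\le2n$. For matchings they have $n=r^2$, $s=1$ and $k=2r-1$. This gives the last two rows of the table.

### Sampford sampling

Let $K=\{p\in(0,1)^n:\sum_ip_i=k\}$. For $|U|=k$, put $s_U(p)=\sum_{j\notin U}p_j$. Sampford's law is

$$f_U(p)=\frac{s_U(p)}{Z(p)}\prod_{i\in U}p_i\prod_{i\notin U}(1-p_i).$$

Its marginals are $p$ [Sa].

*Lower bound.* Data processing gives $d_f\ge d_i$. Since $n\ge3$, we can send $q_i$ to $0$ or to $1$ while the other coordinates stay away from both. Hence every feasible $w$ has $w_i\ge1$.

*The normalizer.* Flip each coin once. Let $X$ be the number of heads, and let $X_{-j}$ and $X_{-ij}$ omit the indicated coins. Put $v_j=p_j(1-p_j)$. For any function $F$,

$$\mathbb E[(X-\mathbb EX)F(X)]=\sum_jv_j\,\mathbb E[F(X_{-j}+1)-F(X_{-j})].$$

Taking $F=\mathbf 1_{X>k}$ and $F=\mathbf 1_{X\ge k}$ gives

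$$Z=\sum_jv_j\mathbb P(X_{-j}=k)=\mathbb E(X-k)_+=\sum_jv_j\mathbb P(X_{-j}=k-1).$$

In particular $\sigma^2\,\mathbb P(X=k)\le2Z$ and $Z\le\sigma/2$. The usual rejection sampler accepts with probability $Z/(n-k)$, which gives its entry in the table.

We claim that $Z$ is concave on $K$. The Hessian $\mathsf H$ of $p\mapsto\mathbb E(X-k)_+$ has zero diagonal and off-diagonal entries $\mathbb P(X_{-ij}=k-1)$. It is diagonally congruent to the Hessian of the elementary symmetric polynomial $e_{k+1}$ at $(p_i/(1-p_i))_i$. Since $\log e_{k+1}$ is concave on the positive orthant [ML], $\mathsf H$ has at most one positive eigenvalue.

The identity above, applied to $X_{-i}$, gives

$$(\mathsf Hv)_i=\mathbb E[(X_{-i}-k+p_i)\mathbf 1_{X_{-i}\ge k}]=Z.$$

So $v^{\top}\mathsf Hv>0$, and $\mathsf H$ is negative semidefinite on $\{h:h^{\top}\mathsf Hv=0\}=\{h:\sum_ih_i=0\}$. This proves the claim.

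*Upper bound.* Let $U\sim f(p)$ and $r_U=s_U(q)/s_U(p)$. Since the marginals are $p$,

$$d_f=d-\mathbb E\log r_U+\log\frac{Z(q)}{Z(p)}.$$

Differentiating this at $p$ in the direction $q-p$ gives $\nabla Z(p)\cdot(q-p)/Z(p)=\mathbb Er_U-1$. Concavity therefore yields $\log(Z(q)/Z(p))\le\mathbb Er_U-1$, and so $d_f\le d+\mathbb E\varphi(r_U)$.

By convexity of $\varphi$ and (1),

$$\varphi(r_U)\le\sum_{j\notin U}\frac{p_j}{s_U(p)}\,\varphi(q_j/p_j)\le\frac d{s_U(p)}.$$

Finally, $\mathbb E[1/s_U(p)]=\mathbb P(X=k)/Z\le2/\sigma^2$. Hence $w_i=1+2/\sigma^2$ is feasible. ∎
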